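\documentclass[prd,preprint,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Sharp limits of parameter estimation by decoherence\\ in the multi-slit experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the estimation of the mass and coupling of a scalar field from the decoherence of a particle that has passed through $N$ slits. For two slits the Fisher information matrix is known in terms of the visibility, and it is singular. For many slits the visibilities determine a nonsingular limiting matrix, and we find how much of it is lost at finite $N$. Over all strategies, including entangled and adaptive ones, the smallest loss is $A/N+\frac83\sqrt{AB}\,N^{-3/2}+O(N^{-8/5})$, with explicit constants $A$ and $B$. It is attained by single particles, a flat aperture with $\tanh$-shaped edges, and a measurement that first projects out the incident wave. A distant screen cannot attain it. With the best aperture the screen loses $A\ln N/(\pi N)$ to leading order, and with identical slits it loses a term of order $N^{-1/2}$, whose coefficient we also obtain. These laws come from the nonzero probability that the field is not excited. When $A=0$, as for phase diffusion, we prove that the smallest loss is $\pi^2B/N^2$ to leading order.
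\end{abstract}
\maketitle

\section{INTRODUCTION}

An environment that records the path of a particle reduces the contrast of its interference fringes. This effect has been measured for large molecules that collide with a gas or emit thermal photons \cite{Horn,Hack}. Since the reduction depends on the environment, the fringes can be used to measure the environment itself, and matter-wave interferometers have been proposed as detectors of weakly coupled particles and fields \cite{Riedel,BZ}. It is then important to know how much information an interferometer of a given size can collect.

In Ref.~\cite{MIK}, Matsumura, Ikeda and Kukita studied a particle coupled to a massive scalar field behind a double slit. For the parameters $\theta=(m,g)$, the mass and the coupling of the field, they expressed the Fisher information (FI) matrix of a distant screen by the visibility $\cV$:
\begin{equation}
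\cF_{ij}=\Bigl(\frac{1}{\sqrt{1-\cV^2}}-1\Bigr)\,\partial_i\ln\cV\,\partial_j\ln\cV .
\label{two}
\end{equation}
This matrix has rank one, so the two parameters cannot be estimated together. The formula concerns one input state and one measurement. Multi-slit patterns with decoherence have been analyzed from the viewpoint of coherence \cite{Mishra}.

Mathematically, a row of slits with translation-invariant decoherence is a bosonic dephasing channel restricted to $N$ levels. In Ref.~\cite{HLW}, Huang, Lami and Wilde solved the estimation problem for such channels when $N$ is unbounded. Using the simulation argument of Ref.~\cite{Matsumoto}, they showed that the best adaptive strategy is equivalent to sampling the random phase directly. This gives a limiting FI matrix $\cI$, but not the optimum at finite $N$. For Gaussian phase diffusion, Knysh and Durkin \cite{KD} obtained a correction of order $N^{-2}$ by a formal expansion, and found that a sine-shaped probe and the canonical phase measurement are asymptotically optimal (see also Ref.~\cite{KCD}). In an interferometer, that measurement is the distant screen. Optimal probes for the dephasing of a finite spin have recently been studied in Ref.~\cite{RCA}.

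A massive field differs from phase diffusion in one respect: with nonzero probability it is not excited at all. The distribution of the random phase therefore has an atom at zero. In this paper we show that the atom changes the order of the finite-size correction, the optimal probe and the optimal measurement. We determine the first two terms of the correction over all adaptive strategies, and the leading term for the screen, both with the best aperture and with identical slits. The screen turns out to be worse than the optimum by an unbounded factor in the loss. The same proof gives the $N^{-2}$ law of Ref.~\cite{KD} for every smooth, even and positive phase density, for several parameters and for adaptive strategies.

Several of our tools are known. Bounds from a suitably chosen purification were developed in Refs.~\cite{FI,Escher} and extended to adaptive strategies in Ref.~\cite{DM}; see Refs.~\cite{KW,HO} for other general bounds. Projecting out the incident mode is the principle of the ideal coronagraph \cite{Guyon}, and related measurements are used in noise spectroscopy \cite{Tsang}. Apertures with low side lobes go back to Dolph \cite{Dolph}, and probes with minimal tail probability in phase estimation were studied in Ref.~\cite{IH}. Our bound for the screen uses the sharp Remez inequality of Tikhonov and Yuditskii \cite{TY}. What we add is a purification and a probe whose performances agree through order $N^{-3/2}$, and the matching bounds for the screen.

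In Sec.~II we set up the $N$-slit model and write the decoherence as a random phase kick. In Sec.~III we state the main results and describe the optimal strategies. Sec.~IV applies them to the mass and coupling, and Sec.~V contains the conclusion. The proofs are in the appendices. We set $\hbar=c=1$ and measure lengths in units of the slit width.

\section{Toy model of the multi-slit experiment}

Let $\ket{j}$, $j=0,\dots,N-1$, be the wave packet behind a slit at $x=jd$. The spacing $d$ is called $2L$ in Ref.~\cite{MIK}. The particle is prepared in a state $\ket{\psi}=\sum_j\psi_j\ket{j}$, and we call the amplitudes $\psi_j$ the aperture. It then couples through $g\hat\phi(\hat x)$, for a time $T$, to the vacuum of a scalar field of mass $m$.

We keep the approximations of Ref.~\cite{MIK}. The particle does not move during the interaction, the slits are narrow compared with the Compton length, and overlaps of order $e^{-d^2/4}$ are dropped. The density matrix then changes as
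\begin{equation}
\rho_{jk}\to\cV_{j-k}\,\rho_{jk},\qquad \cV_n=e^{-W(nd)},
\label{channel}
\end{equation}
where $\cV_n$ is the visibility of two slits at distance $nd$. With $\omega=\sqrt{k^2+m^2}$, the function $W$ of Ref.~\cite{MIK} can be written as
\begin{equation}
W(x)=\lambda-h(x),\quad h(x)=\int_{-\infty}^{\infty}\! dk\,\nu(k)\cos kx,\quad \lambda=h(0),\quad
\nu(k)=\frac{g^2}{2\pi}\frac{1-\cos\omega T}{\omega^3}.
\label{W}
\end{equation}
If $T\to\infty$ at fixed $x$, the term $\cos\omega T$ drops out and one obtains the long-time kernel
\begin{equation}
\lambda=\frac{g^2}{\pi m^2},\qquad h(x)=\lambda\, m|x|K_1(m|x|),
\label{long}
\end{equation}
where $K_1$ is a modified Bessel function. We treat both (\ref{W}) at fixed $T$ and (\ref{long}).

Below, angle brackets denote the average $\int_{-\pi}^{\pi}du/2\pi$, and the convolution $*$ is taken with the same measure. For a sequence $x_j$ we write $\hat x(u)=\sum_jx_je^{-iju}$. We define
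\begin{equation}
a=\lim_{n\to\infty}\cV_n=e^{-\lambda},\qquad f(u)=\sum_{n\in\mathbb Z}(\cV_n-a)\,e^{-inu}.
\label{af}
\end{equation}
With $U_u\ket{j}=e^{iju}\ket{j}$, the map (\ref{channel}) becomes
\begin{equation}
\rho\to a\rho+\int_{-\pi}^{\pi}\frac{du}{2\pi}\,f(u)\,U_u\rho\,U_u^\dagger .
\label{kick}
\end{equation}
Thus nothing happens with probability $a$, and otherwise the particle receives a phase kick $u$ with density $f$.

Our general results use only the following assumptions, which are verified for the scalar field in App.~A. The density $f$ is even and strictly positive. Both $a$ and $f$ are continuously differentiable in the parameters $\theta$, and $f$ and $\partial_if$ are smooth in $u$. Either $a>0$, or $a$ vanishes identically.

On a distant screen, a particle with transverse momentum $k$ has the fringe phase $v=kd$ modulo $2\pi$. The single-slit envelope, folded into one period, is flat up to $O(e^{-d^2/4})$. The screen is therefore the measurement $\ket{v}\bra{v}\,dv/2\pi$ with $\ket{v}=\sum_je^{ijv}\ket{j}$, and the pattern is
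\begin{equation}
P(v)=a\,Q(v)+(Q*f)(v),\qquad Q(v)=|\hat\psi(v)|^2 .
\label{pattern}
\end{equation}
Here $Q$ is the pattern without the field, and it satisfies $\av{Q}=1$ and $Q\le N$. For two identical slits $P=1+\cV_1\cos v$, and the FI matrix $\av{\partial_iP\,\partial_jP/P}$ is (\ref{two}).

\section{The relation between the visibilities and the Fisher information matrix}

We introduce the score vectors of the kick and their jump at zero,
\begin{equation}
s_0=\partial_\theta\ln a,\qquad s(u)=\partial_\theta\ln f(u),\qquad J=s_0-s(0).
\end{equation}
If $a\equiv0$ we put $s_0=s(0)$. Through (\ref{af}), the visibilities determine three matrices:
\begin{equation}
\cI=a\,s_0s_0^T+\av{f\,ss^T},\qquad \cA=f(0)\,JJ^T,\qquad \cB=\av{f\,s's'^T},
\label{IAB}
\end{equation}
where $s'=ds/du$. The matrix $\cI$ is the FI of an observer who sees the kick itself.

By a \emph{strategy} we mean the following. A fixed number $n_{\rm p}$ of particles is sent through the slits, and each meets a fresh vacuum of the field. The particles may be entangled with each other and with a memory. Any parameter-independent quantum operation is allowed between two passages, and any measurement at the end. Let $\cF$ be the FI matrix of the outcome divided by $n_{\rm p}$. Since the outcome can be simulated from the kicks, $\cF\le\cI$ \cite{Matsumoto,HLW}.

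For a weight matrix $G\ge0$ we define the loss $\cD$ and two constants,
\begin{equation}
\cD=\Tr G(\cI-\cF),\qquad A=\Tr G\cA,\qquad B=\Tr G\cB .
\end{equation}
We compare three values of the loss:
\begin{itemize}
\item $\cD^{\rm opt}_N$ is the infimum over all strategies;
\item $\cD^{\rm sc}_N$ is the infimum over all single-particle input states, with detection on the screen;
\item $\cD^{\rm un}_N$ is the loss on the screen for identical slits, $\psi_j=N^{-1/2}$.
\end{itemize}

\noindent\textbf{Theorem.} \emph{Let $N\to\infty$ with $\theta$ and $G$ fixed. If $A>0$ and $B>0$, then}
\begin{align}
\cD^{\rm opt}_N&=\frac{A}{N}+\frac83\,\frac{\sqrt{AB}}{N^{3/2}}+O(N^{-8/5}),\label{opt}\\
\cD^{\rm sc}_N&=\frac{A}{\pi}\,\frac{\ln N}{N}+O\Bigl(\frac{\ln\ln N}{N}\Bigr),\label{sc}\\
\cD^{\rm un}_N&=\frac{2A}{\pi}\sqrt{\frac{a}{f(0)N}}+o(N^{-1/2}).\label{un}
\end{align}
\emph{If $A=0$, then both $\cD^{\rm opt}_N$ and $\cD^{\rm sc}_N$ equal}
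\begin{equation}
\frac{\pi^2B}{N^2}+O(N^{-12/5}).
\label{noatom}
\end{equation}
\emph{The error terms are uniform in $n_{\rm p}$.}

\medskip
The upper bounds in (\ref{opt}) and (\ref{noatom}) are proved in App.~B, and the lower bounds in App.~C. The equations (\ref{sc}) and (\ref{un}) are proved in App.~D.

Let us describe the strategy that attains (\ref{opt}). We define
\begin{equation}
\varphi_D(x)=\tanh\frac{x}{\xi}\,\tanh\frac{D-x}{\xi}\quad(0\le x\le D),\qquad \xi=\sqrt{\frac{BN}{A}},
\label{profile}
\end{equation}
with $\varphi_D=0$ outside $[0,D]$. The particles are sent one at a time with $\psi_j\propto\varphi_{N+1}(j+1)$. After the interaction we test whether the particle is still in the state $\ket{\psi}$, and if it is not, we let it reach the screen. This nulling measurement has the elements
\begin{equation}
E_\circ=\ket{\psi}\bra{\psi},\qquad E_v\,\frac{dv}{2\pi}=(1-E_\circ)\ket{v}\bra{v}(1-E_\circ)\,\frac{dv}{2\pi}.
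\label{null}
\end{equation}
For this strategy App.~B gives
\begin{equation}
\cD\le A\sum_j|\psi_j|^4+B\sum_{j\in\mathbb Z}|\psi_{j+1}-\psi_j|^2+O(N^{-2}).
\label{GP}
\end{equation}
The first term comes from small kicks that are mistaken for no kick, and it favors a flat aperture. The second comes from diffraction, and it favors soft edges. Their sum is a Gross--Pitaevskii energy, and (\ref{profile}) is the familiar profile of a condensate between two walls \cite{PS}. The content of App.~C is that entanglement, feedback and other measurements cannot do better through order $N^{-3/2}$. The parameters enter the design only through $\xi$. Any fixed choice $\xi\propto\sqrt N$ gives the leading term $A/N$ for all $\theta$ and $G$ at once.

The screen is worse because the unkicked particles form a peak of height about $N$, which hides the small kicks. For identical slits, the tails of the peak exceed the kicked background over a range of order $N^{-1/2}$. A tapered aperture shrinks this range to $2\ln N/N$, and App.~D shows that no aperture shrinks it further to leading order. The equation (\ref{un}) is the counterpart of (\ref{two}) for many slits.

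The theorem also gives the estimation error. Suppose that $\cI>0$, and take a cost matrix $H>0$. For locally unbiased estimators, the Cram\'er--Rao bound on the weighted mean-square error is $\Tr H\cF^{-1}/n_{\rm p}$. We have $\cF^{-1}\ge\cI^{-1}+\cI^{-1}(\cI-\cF)\cI^{-1}$, and the difference of the two sides is quadratic in $\cI-\cF$. With $G=\cI^{-1}H\cI^{-1}$ and $A,B>0$, it follows that
\begin{equation}
\inf\Tr H\cF^{-1}=\Tr H\cI^{-1}+\frac AN+\frac83\frac{\sqrt{AB}}{N^{3/2}}+O(N^{-8/5}).
\label{mse}
\end{equation}
The single measurement (\ref{null}) attains this value for all the parameters together.

\section{The behavior of the Fisher information of the mass and coupling}

In App.~A we show that, for all $m,g,d>0$, and both for finite $T$ and for the long-time kernel,
\begin{equation}
\cI>0,\qquad \cB>0,\qquad gJ_g\le-2 .
\label{nondeg}
\end{equation}
Hence $A>0$ and $B>0$ for every $G>0$, and (\ref{opt})--(\ref{un}) and (\ref{mse}) apply to the joint estimation of $m$ and $g$ at any coupling.

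The degeneracy of (\ref{two}) is thus a property of two slits, and not of decoherence. In fact one more slit removes it. Three identical slits give
\begin{equation}
P(v)=1+\tfrac43\cV_1\cos v+\tfrac23\cV_2\cos2v .
\end{equation}
For the kernel (\ref{long}), the gradients $\partial_\theta\cV_1$ and $\partial_\theta\cV_2$ are always linearly independent (App.~A). The FI matrix of this pattern is therefore invertible.

Next we consider weak coupling, $g\to0$, for the kernel (\ref{long}). The equation (\ref{two}) gives $g^2\cF_{gg}\simeq2\sqrt2\,W(d)^{3/2}$, which is of order $g^3$. On the other hand, (\ref{series}) below gives $gs_g(u)=2+O(\lambda)$ and $f=\tilde\nu+O(\lambda^2)$, where $\tilde\nu$ is $\nu$ folded onto the circle. Therefore
\begin{equation}
g^2\cI_{gg}=4\lambda+O(\lambda^2),\qquad
\frac{\cA_{gg}}{\cI_{gg}}\to\frac{\pi}{md}\sum_{l\in\mathbb Z}\Bigl[1+\Bigl(\frac{2\pi l}{md}\Bigr)^2\Bigr]^{-3/2}.
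\end{equation}
The limiting information is of order $g^2$, so the double-slit screen collects a vanishing fraction of it. For $md\ll1$, the leading fraction lost by the optimal grating is $\pi/(mNd)$. This is $\pi$ times the ratio of the Compton length to the width of the grating.

Finally we compare with phase diffusion, for which $a=0$ and (\ref{noatom}) applies. For a narrow Gaussian density whose variance $\sigma^2$ is the parameter, $\cI\simeq1/(2\sigma^4)$ and $\cB\simeq\sigma^{-6}$. Then (\ref{noatom}) becomes $1/\cF\simeq2\sigma^4+4\pi^2\sigma^2/N^2$, which is the formula of Ref.~\cite{KD}. In this case the screen is optimal at the leading order of the loss. By contrast, when $A,B>0$ we have $\cD^{\rm sc}_N/\cD^{\rm opt}_N\sim\pi^{-1}\ln N$.

\section{Conclusion}

We have extended the relation between the visibility and the FI matrix from two slits to many, and optimized it over input states, measurements and adaptive strategies. The visibilities fix the limit $\cI$ and two further matrices $\cA$ and $\cB$, which control the approach to it. The loss is of order $N^{-1/2}$ for identical slits and a screen, $\ln N/N$ for the best aperture and a screen, and $1/N$ for the best strategy. We have obtained the coefficient in each case, and also the next term for the best strategy. For the massive scalar field $\cI$ is nonsingular, so the mass and coupling can be estimated together.

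These are statements about the model (\ref{channel}) at fixed $m$, $g$, $d$ and $T$. We have not estimated the corrections from recoil or from the finite slit width, and in an experiment they will limit the useful number of slits. The result (\ref{sc}) concerns independent particles. Whether entangled particles, each detected on a screen, can remove its logarithm remains open.

\appendix

\section{Properties of the kick distribution of the scalar field}

All $k$-derivatives of $\nu$ and $\partial_\theta\nu$ are integrable, locally uniformly in $\theta$. Hence $h(nd)$ and $\partial_\theta h(nd)$ decay faster than any power of $n$, and $f$ in (\ref{af}) is even and has the required smoothness. Expanding $\cV_n-a=a(e^{h(nd)}-1)$, we get
\begin{equation}
f=a\sum_{l\ge1}\frac{\tilde\nu^{*l}}{l!},\qquad
\tilde\nu(u)=\sum_nh(nd)e^{-inu}=\frac{2\pi}{d}\sum_{l\in\mathbb Z}\nu\Bigl(\frac{u+2\pi l}{d}\Bigr).
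\label{series}
\end{equation}
The function $\tilde\nu$ is nonnegative and positive almost everywhere. So $\tilde\nu*\tilde\nu>0$, and $f>0$. The $l$th term of $f/a$ is proportional to $g^{2l}$, which gives $gJ_g=-g\,\partial_g\ln[f(0)/a]\le-2$.

To prove $\cB>0$, suppose that $c^T\cB c=0$, and write $\partial_c=c\cdot\partial_\theta$ and $h_n=h(nd)$. Then $\partial_cf$ is a constant multiple of $f$. Comparing Fourier coefficients, we see that
\begin{equation}
\partial_c\ln|e^{h_n}-1|=\frac{h_n}{1-e^{-h_n}}\Bigl(\frac{2c_g}{g}+c_m\,\partial_m\ln|h_n|\Bigr)
\label{const}
\end{equation}
has the same value for all $n$ with $h_n\neq0$. For $x>T$, the two-point function of the field at spacelike separation gives
\begin{equation}
h(x)=\frac{g^2}{2\pi}\int_0^T\!dt\int_0^T\!dt'\,K_0\bigl(m\sqrt{x^2-(t-t')^2}\bigr)>0 .
\end{equation}
Since $K_1>K_0$, we have $-\partial_m\ln h\ge\sqrt{x^2-T^2}$. For the kernel (\ref{long}), $h>0$ and $-\partial_m\ln h=xK_2(mx)/K_1(mx)\ge x$. In both cases (\ref{const}) is unbounded in $n$ unless $c_m=0$. Moreover $h/(1-e^{-h})$ is strictly increasing in $h$, and $0<h_n<h_0$ for large $n$. This forces $c_g=0$. Thus $\cB>0$. If $c^T\cI c=0$, then $c\cdot s\equiv0$ and $c^T\cB c=0$, so $\cI>0$ as well.

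For three slits, we write the kernel (\ref{long}) as $W(x)=\lambda Y(z)$, where $z=mx$ and $Y(z)=1-zK_1(z)=\int_0^ztK_0(t)\,dt$. Then $g\,\partial_g\ln W=2$ and $m\,\partial_m\ln W=-2+zY'/Y$. It suffices to show that
\begin{equation}
\frac{Y}{zY'}=\int_0^1t\,\frac{K_0(tz)}{K_0(z)}\,dt
\end{equation}
is strictly increasing. The function $\varrho(z)=zK_1/K_0$ satisfies $\varrho'=z(K_1^2-K_0^2)/K_0^2>0$. Therefore $z\,\partial_z\ln[K_0(tz)/K_0(z)]=\varrho(z)-\varrho(tz)>0$ for $0<t<1$, as required.

\section{Derivation of the upper bounds in the equations (\ref{opt}) and (\ref{noatom})}

From now on $C$ denotes constants that are independent of $N$, $n_{\rm p}$ and the strategy. We write $|x|_G^2=x^TGx$.

Let $s_{\rm kick}$ be the random vector that equals $s_0$ when there is no kick and $s(u)$ for a kick $u$. Given the kick, the outcome $y$ of a single-particle measurement has a distribution independent of $\theta$. The score of $y$ is therefore $\mathbb E[s_{\rm kick}|y]$. This gives the standard missing-information identity \cite{Louis}
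\begin{equation}
\cD=\min_{z}\ \mathbb E\,|s_{\rm kick}-z(y)|_G^2 ,
\label{mmse}
\end{equation}
where the minimum is over all functions $z$ of the outcome.

Put $\epsilon(u)=|1-e^{iu}|^2$. For a finitely supported sequence, $\av{|\hat x|^2\epsilon^k}=\|\nabla^kx\|^2$, where $\nabla$ is the forward difference on $\mathbb Z$ and $\|\cdot\|$ is the $\ell^2$ norm. The two functions
\begin{equation}
\Phi(u)=f(u)\,|s(u)-s_0|_G^2,\qquad \Gamma(y)=\av{f(u)\,|s(u+y)-s(u)|_G^2}_u
\end{equation}
are smooth and even. Hence, uniformly on the circle,
\begin{equation}
\Phi=A+O(\epsilon),\qquad \Gamma=B\epsilon+O(\epsilon^2).
\label{taylor}
\end{equation}

\emph{The case $A,B>0$.} We use the measurement (\ref{null}) with $z(\circ)=s_0$ and $z(v)=s(v)$, and put $p_j=|\psi_j|^2$. Without a kick, the outcome is $\circ$ and the error is zero. After a kick $u$, the outcome $\circ$ has probability $|\hat p(u)|^2$, and the outcome $v$ has amplitude $\hat\psi(v-u)-\hat\psi(v)\hat p(-u)$. Thus
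\begin{equation}
\cD\le\av{\Phi|\hat p|^2}+\|F_1-F_2\|^2 ,
\end{equation}
where the norm is that of $L^2(du\,dv/4\pi^2)$ and
\begin{equation}
F_1=\sqrt{f(u)}\,|s(v)-s(u)|_G\,\hat\psi(v-u),\qquad
F_2=\sqrt{f(u)}\,|s(v)-s(u)|_G\,\hat\psi(v)\hat p(-u).
\end{equation}
By (\ref{taylor}) and $|s(v)-s(u)|_G^2\le C[\epsilon(u)+\epsilon(v)]$, we have
\begin{align}
\av{\Phi|\hat p|^2}&=A\|p\|^2+O(\|\nabla p\|^2),\nonumber\\
\|F_1\|^2=\av{Q\Gamma}&=B\|\nabla\psi\|^2+O(\|\nabla^2\psi\|^2),\label{three}\\
\|F_2\|^2&\le C\bigl(\|\nabla p\|^2+\|p\|^2\|\nabla\psi\|^2\bigr).\nonumber
\end{align}

Let $\xi$ be of order $\sqrt N$ and $D/N\to1$. The integrals of $1-\tanh^2$, $1-\tanh^4$ and $(\tanh')^2$ over $[0,\infty)$ are $1$, $4/3$ and $2/3$. The interaction of the two edges of $\varphi_D$ is exponentially small in $D/\xi$. Since $\varphi_D$ is unimodal and at most $1$, sums over any shifted unit lattice satisfy
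\begin{equation}
\sum\varphi_D^2=D-2\xi+O(1),\qquad \sum\varphi_D^4=D-\tfrac83\xi+O(1).
\label{sums}
\end{equation}
Also $\|\nabla\varphi_D\|^2\le\int\varphi_D'^2\,dx=4/(3\xi)+O(\xi^{-2})$ and $\|\nabla(\varphi_D^2)\|^2=O(\xi^{-1})$. Finally $\|\nabla^2\varphi_D\|^2=O(\xi^{-2})$, where the main contribution comes from the two endpoints. After normalization we get
\begin{equation}
\|p\|^2=\frac1N+\frac{4\xi}{3N^2}+O(N^{-2}),\qquad \|\nabla\psi\|^2\le\frac{4}{3N\xi}+O(N^{-2}),
\end{equation}
together with $\|\nabla p\|^2=O(N^{-5/2})$ and $\|\nabla^2\psi\|^2=O(N^{-2})$.

Hence $\|F_1\|=O(N^{-3/4})$ and $\|F_2\|=O(N^{-5/4})$, and their cross term is $O(N^{-2})$. This proves (\ref{GP}) and
\begin{equation}
\cD\le\frac AN+\frac43\Bigl(\frac{A\xi}{N^2}+\frac{B}{N\xi}\Bigr)+O(N^{-2}).
\end{equation}
The choice $\xi=\sqrt{BN/A}$ gives the upper bound in (\ref{opt}).

\emph{The case $A=0$.} We use the screen with $z(v)=s(v)$ and the aperture $\psi_j\propto\sin[\pi(j+1)/(N+1)]$. For this aperture $\|\nabla\psi\|^2=\pi^2/N^2+O(N^{-3})$ and $\|\nabla^2\psi\|^2=O(N^{-3})$. Since $|J|_G=0$ and $s$ is even, $|s(v)-s_0|_G^2=O(\epsilon^2)$. Therefore
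\begin{equation}
\cD\le a\av{Q\,|s-s_0|_G^2}+\av{Q\Gamma}=\pi^2B/N^2+O(N^{-3}).
\end{equation}

\section{Derivation of the lower bounds in the equations (\ref{opt}) and (\ref{noatom})}

\subsection{A bound for adaptive strategies}

We first apply the purification method \cite{FI,Escher,DM}. Fix a direction $c$ in the parameter space. In this subsection and the next, $s$, $s_0$ and $J$ denote the components along $c$, and $A_c=c^T\cA c$, $B_c=c^T\cB c$.

Let $b$ and $\sigma$ be the sequences with $\hat b=\sqrt f$ and $\hat\sigma=s$. They are real, even and rapidly decreasing. In the real Hilbert space $\mathbb R\oplus\ell^2(\mathbb Z)$, with inner product $(\cdot,\cdot)$, we define
\begin{equation}
e_j=\sqrt a\oplus b^{(j)},\qquad b^{(j)}_n=b_{n-j},\qquad S=s_0\oplus\Sigma,\qquad \Sigma_{nk}=\sigma_{n-k}.
\end{equation}
Then $(e_k,e_j)=\cV_{j-k}$, $\partial_ce_j=\frac12Se_j$, $(e_j,Se_j)=0$ and $\|Se_j\|^2=c^T\cI c$.

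For any bounded real antisymmetric operator $R$, the isometry
\begin{equation}
V_t\ket{j}=\ket{j}\otimes e^{-tR/2}\,e_j(\theta+tc)
\end{equation}
is a dilation of the channel (\ref{channel}) at $\theta+tc$. Because $(e_j,Re_j)=0$, at $t=0$ we have
\begin{equation}
V^\dagger\dot V=0,\qquad 4\dot V^\dagger\dot V=\sum_j\|(S-R)e_j\|^2\,\ket{j}\bra{j}.
\end{equation}

Dilate all the operations of a strategy, so that the final state $\ket{\Psi_t}$ is pure. Its derivative is a sum of $n_{\rm p}$ terms, each with one factor $\dot V$. Two different terms are orthogonal: in their inner product the isometries after the later slot cancel, and that slot gives $V^\dagger\dot V$ or its adjoint. The FI of any measurement is at most $4\|\dot\Psi\|^2$ \cite{BC}. Let $\bar p_j$ be the probability of slit $j$ at $\theta$, averaged over the $n_{\rm p}$ passages. It does not depend on $c$ or $R$. We obtain $c^T\cF c\le\sum_j\bar p_j\|(S-R)e_j\|^2$, that is,
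\begin{equation}
c^T(\cI-\cF)c\ge\sum_{j=0}^{N-1}\bar p_j\Lambda_j,\qquad \Lambda_j=2(Re_j,Se_j)-\|Re_j\|^2 .
\label{wit}
\end{equation}

\subsection{Construction of the operator $R$}

Let $r\ge1$, and let $w$ and $q$ be compactly supported real functions on $\mathbb R$. We assume that $w$ is smooth, that $q$ has a Lipschitz derivative, and that
\begin{equation}
|w^{(k)}|\le Cr^{-1-k}\ \ (0\le k\le3),\qquad |q^{(k)}|\le Cr^{-2-k}\ \ (0\le k\le2),\qquad \|\nabla q\|^2\le Cr^{-4}.
\label{slow}
\end{equation}
The same letters denote their restrictions to $\mathbb Z$, and $w$ also denotes the operator of multiplication by $w(n)$.

Let $\mathsf n$ be multiplication by $n$, and let $X=[\mathsf n,\Sigma]$ be convolution with the odd sequence $n\sigma_n$. The operator $X$ is antisymmetric, commutes with $\Sigma$, and satisfies $\|Xb\|^2=\av{fs'^2}=B_c$. Put $\kappa=f(0)J$, and let $\chi$ be the real sequence with $\hat\chi=\hat q/\sqrt f$. We take $R=R_1+R_2$, where
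\begin{equation}
R_1(\alpha\oplus y)=\frac{\kappa}{\sqrt a}\bigl[(\chi,y)\oplus(-\alpha\chi)\bigr],\qquad
R_2=0\oplus\tfrac12(Xw+wX).
\end{equation}
If $a\equiv0$ we take $R_1=0$ and $q=0$. Both operators are bounded and antisymmetric. We claim that, uniformly in $j$,
\begin{equation}
\Lambda_j=A_c\bigl[2q(j)-\|q\|^2\bigr]+B_c\bigl[w'(j)-w(j)^2\bigr]+O(r^{-4}).
\label{Lam}
\end{equation}
By translation it suffices to check this at $j=0$, so that $b^{(j)}=b$.

\emph{Terms with $R_1$.} Since $(\chi,b)=q(0)$, we have $R_1e_0=(\kappa q(0)/\sqrt a)\oplus(-\kappa\chi)$. The sequence $\sigma$ is even and has sum $s(0)$, so
\begin{equation}
(R_1e_0,Se_0)=\kappa\Bigl[s_0q(0)-\sum_n\sigma_nq(n)\Bigr]=A_c\,q(0)+O(\sup|q''|).
\end{equation}
Using $1/f=1/f(0)+O(\epsilon)$, we also get
\begin{equation}
\|R_1e_0\|^2=\frac{\kappa^2q(0)^2}{a}+\kappa^2\av{|\hat q|^2/f}=A_c\|q\|^2+O\bigl(q(0)^2+\|\nabla q\|^2\bigr).
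\end{equation}
Both errors are $O(r^{-4})$.

\emph{Terms with $R_2$.} Antisymmetry of $X$ gives
\begin{equation}
2(R_2e_0,Se_0)=\sum_n\gamma_nw(n),\qquad \gamma_n=(Xb)_n(\Sigma b)_n-b_n(\Sigma Xb)_n .
\end{equation}
The sequence $\gamma$ is odd and rapidly decreasing, and
\begin{equation}
\sum_nn\gamma_n=\bigl(b,(\Sigma\mathsf n-\mathsf n\Sigma)Xb\bigr)=-(b,X^2b)=B_c .
\end{equation}
Taylor's formula therefore gives $2(R_2e_0,Se_0)=B_cw'(0)+O(\sup|w'''|)$. It also gives
\begin{equation}
\tfrac12(Xw+wX)b=w(0)Xb+w'(0)\,y+y_{\rm rem},\qquad y=\tfrac12(X\mathsf n+\mathsf nX)b,
\label{exp}
\end{equation}
where $\|y_{\rm rem}\|_{\ell^1}\le C\sup|w''|\le Cr^{-3}$. The sequence $Xb$ is odd and $y$ is even, so they are orthogonal. Hence $\|R_2e_0\|^2=B_cw(0)^2+O(r^{-4})$.

\emph{The cross term.} We have $(\chi,Xb)=\sum_nn\sigma_nq(n)=O(\sup|q'|)$, because $n\sigma_n$ is odd. The Fourier coefficients of $1/\sqrt f$ are summable, so $\sup|\chi|\le C\sup|q|$. By (\ref{exp}),
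\begin{equation}
(R_1e_0,R_2e_0)=O(r^{-1}\cdot r^{-3})+O(r^{-2}\cdot r^{-2})=O(r^{-4}).
\end{equation}
This proves (\ref{Lam}).

Now write $G=\sum_\alpha c_\alpha c_\alpha^T$, use the same $q$ and $w$ for every direction $c_\alpha$, and add the inequalities (\ref{wit}). For every strategy we obtain
\begin{equation}
\cD\ge\min_{0\le j<N}\Bigl\{A\bigl[2q(j)-\|q\|^2\bigr]+B\bigl[w'(j)-w(j)^2\bigr]\Bigr\}-Cr^{-4}.
\label{master}
\end{equation}

\subsection{Choice of the functions $q$ and $w$}

As in Barta's bound for ground-state energies \cite{Barta}, we take $w$ to be a logarithmic derivative. Put $D=N-1+2r$, and let $\varphi$ be positive on $(-r,N-1+r)$. Let $\zeta$ be a smooth cutoff that equals $1$ on $[0,N-1]$, vanishes outside $(-r/2,N-1+r/2)$, and satisfies $|\zeta^{(k)}|\le Cr^{-k}$. For $w=-\zeta\varphi'/\varphi$ we have
\begin{equation}
w'-w^2=-\varphi''/\varphi\qquad\text{on }[0,N-1].
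\end{equation}

\emph{The case $A,B>0$.} We choose $r=N^{2/5}$, $\varphi(x)=\varphi_D(x+r)$ with $\xi^2=BN/A$, and $q=\varphi^2/N$. The $k$th derivative of $1/\sinh t$ is bounded by $Ct^{-k-1}$, so $w$ satisfies (\ref{slow}). Also $|q^{(k)}|\le CN^{-1}\xi^{-k}$ and $\|\nabla q\|^2\le CN^{-2}\xi^{-1}$, so $q$ satisfies (\ref{slow}).

Let $t_1$ and $t_2$ be the two $\tanh$ factors of $\varphi$. Since $t_1't_2'<0$ and $(1-t_1^2)(1-t_2^2)\ge0$,
\begin{equation}
-\frac{\varphi''}{\varphi}\ge\frac{2}{\xi^2}(2-t_1^2-t_2^2)\ge\frac{2}{\xi^2}(1-\varphi^2).
\end{equation}
Hence $2Aq+B(w'-w^2)\ge2A/N$ at every slit. By (\ref{sums}), $\|q\|^2=N^{-2}[N-\frac83\xi+O(r)]$. Then (\ref{master}) gives
\begin{equation}
\cD\ge\frac AN+\frac83\frac{A\xi}{N^2}-C\Bigl(\frac{r}{N^2}+\frac1{r^4}\Bigr)=\frac AN+\frac83\frac{\sqrt{AB}}{N^{3/2}}-O(N^{-8/5}).
\end{equation}

\emph{The case $A=0$.} We choose $r=N^{3/5}$, $q=0$ and $\varphi(x)=\sin[\pi(x+r)/D]$. The bounds (\ref{slow}) follow from those on the derivatives of the cotangent. Now (\ref{master}) gives
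\begin{equation}
\cD\ge\frac{\pi^2B}{D^2}-Cr^{-4}=\frac{\pi^2B}{N^2}-O(N^{-12/5}).
\end{equation}
Together with App.~B, this proves (\ref{opt}) and (\ref{noatom}).

\section{Derivation of the equations (\ref{sc}) and (\ref{un})}

The FI is convex in the input state, so it suffices to consider pure states. We write $\ell=\ln N$ and $M=\lceil N/\ell\rceil$, and take $N$ large. The Chebyshev polynomial of degree $n$ is denoted by $\cT_n$. Note that
\begin{equation}
t\le{\rm arcosh}(\sec t)=\int_0^t\sec t'\,dt'\le t\sec t\qquad(0\le t<\pi/2).
\label{arcosh}
\end{equation}

\subsection{The lower bound in (\ref{sc})}

We use the following theorem of Tikhonov and Yuditskii \cite{TY}. Let $0<\tau<2\pi$. If a polynomial of degree at most $n$ has modulus at most $1$ on the unit circle outside a set of arc length $\tau$, then its modulus is at most $\cT_n(\sec\frac\tau4)$ on the whole circle.

Put $\beta=Q*f$. Minimizing (\ref{mmse}) at each $v$, we get
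\begin{equation}
\cD=\Bigl\langle Q*\Phi-\frac{|Q*[f(s-s_0)]|_G^2}{aQ+\beta}\Bigr\rangle
\ge\av{\varpi\,(Q*\Phi)},\qquad \varpi=\frac{aQ}{aQ+\max f}.
\end{equation}
Here we used the Cauchy--Schwarz inequality $|Q*[f(s-s_0)]|_G^2\le\beta\,(Q*\Phi)$ and $\beta\le\max f$. We keep only kicks with $|u|\le1/\ell$, for which $\Phi\ge A(1-C/\ell^2)$. This gives
\begin{equation}
\cD\ge A(1-C/\ell^2)\,\av{Q\,\Omega},\qquad \Omega(y)=\int_{|v-y|\le1/\ell}\varpi(v)\,\frac{dv}{2\pi}.
\label{local}
\end{equation}
We may assume $\cD\le A\ell/N$, since otherwise there is nothing to prove.

First we show that the set $E=\{v:Q(v)<N/\ell^4\}$ carries little weight. On $E$ we have $\varpi\ge Q\ell^4/(CN)$. Divide the circle into $O(\ell)$ arcs of length at most $1/\ell$, and let $\mu_i$ be the integral of $Q\,dv/2\pi$ over the part of $E$ in the $i$th arc. On that arc $\Omega\ge\ell^4\mu_i/(CN)$. Hence (\ref{local}) implies $\sum_i\mu_i^2\le C\ell^{-3}$, and the Cauchy--Schwarz inequality gives
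\begin{equation}
\int_EQ\,\frac{dv}{2\pi}=\sum_i\mu_i\le\frac C\ell .
\label{lowset}
\end{equation}

Next fix $y\notin E$. Let $\tau$ be the length of the set $\{v:|v-y|\le1/\ell,\ Q(v)>\ell\}$, so that $0<\tau\le2/\ell$. The function
\begin{equation}
Z(v)=\ell^{-1/2}\,\hat\psi(v)\Bigl(\frac{1+e^{-i(v-y)}}{2}\Bigr)^M
\end{equation}
is a polynomial in $e^{-iv}$ of degree less than $N+M$. For $|v-y|>1/\ell$ we have $|Z|^2\le Ne^{-M/(4\ell^2)}\le1$. Therefore $|Z|\le1$ outside the set of length $\tau$. The Remez inequality and (\ref{arcosh}) give
\begin{equation}
\frac{N}{\ell^5}\le|Z(y)|^2\le\exp\Bigl[(N+M)\,\frac\tau2\sec\frac\tau4\Bigr],
\end{equation}
so $\tau\ge2(\ell-5\ln\ell-C)/N$. On the same set $\varpi\ge1-C/\ell$, and hence $\Omega(y)\ge(\ell-5\ln\ell-C)/(\pi N)$. Combining this with (\ref{local}) and (\ref{lowset}), we conclude that every aperture satisfies
\begin{equation}
\cD\ge\frac{A}{\pi N}\,(\ln N-5\ln\ln N-C).
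\end{equation}

\subsection{The upper bound in (\ref{sc})}

We multiply a Dolph--Chebyshev pattern \cite{Dolph} by the pattern of $M$ identical slits:
\begin{equation}
\hat\psi(v)\propto e^{-i(N-1)v/2}\;\cT_{N-M}\Bigl(\frac{\cos(v/2)}{\cos(v_0/2)}\Bigr)\frac{\sin(Mv/2)}{M\sin(v/2)},\qquad v_0=\frac{\ell+\ln\ell}{N-M}.
\end{equation}
The right side is a polynomial in $e^{-iv}$ of degree $N-1$, so it defines an aperture. For $v_0\le|v|\le\pi$ the Chebyshev factor has modulus at most $1$, and this region contributes at most $1/M$ to the squared norm. By (\ref{arcosh}), the value at $v=0$ is at least $\frac12e^{(N-M)v_0/2}$. The total squared norm is at least $1/N$ times the square of this value. Thus, after normalization,
\begin{equation}
\int_{|v|>v_0}Q\,\frac{dv}{2\pi}\le\frac{4N}{M}e^{-(N-M)v_0}\le\frac4N,\qquad \av{Q\epsilon}\le v_0^2+\frac{16}{N}=O(N^{-1}).
\end{equation}

In (\ref{mmse}) we take $z(v)=s_0$ for $|v|\le v_0$ and $z(v)=s(v)$ otherwise. The unkicked particles contribute $O(1/N)$. The kicked particles with $|v|>v_0$ contribute at most $\av{Q\Gamma}=O(1/N)$. For $|v|\le v_0$, (\ref{taylor}) gives $Q*\Phi=A+O(1/N)$. Therefore
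\begin{equation}
\cD\le\frac{Av_0}{\pi}+O(N^{-1})\le\frac{A}{\pi N}\,(\ln N+\ln\ln N+C),
\end{equation}
which completes the proof of (\ref{sc}).

\subsection{Identical slits}

Now $Q=\sin^2(Nv/2)/[N\sin^2(v/2)]$ is the Fej\'er kernel. Put $\bar s=[Q*(fs)]/\beta$. We split the conditional variance in (\ref{mmse}) according to whether a kick has occurred:
\begin{equation}
\cD^{\rm un}_N=\Bigl\langle\frac{aQ\beta}{aQ+\beta}\,|\bar s-s_0|_G^2\Bigr\rangle+\cD_1 .
\end{equation}
The term $\cD_1$ is the variance among the kicked particles, and $0\le\cD_1\le\av{Q\Gamma}\le C\|\nabla\psi\|^2=O(1/N)$.

By Fej\'er's theorem, $\beta\to f$ and $\bar s\to s$ uniformly. We substitute $v=y/\sqrt N$. The integrand is bounded by $C\min(1,y^{-2})$, and $Q=[4+o(1)]\sin^2(\sqrt Ny/2)/y^2$ uniformly on compact sets of $y\neq0$. On such sets the integrand is, up to $o(1)$, a continuous function of $y$ and of the rapidly varying phase $\vartheta=\sqrt Ny/2$, periodic in $\vartheta$. We may therefore average over $\vartheta$, and we obtain
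\begin{equation}
\lim_{N\to\infty}\sqrt N\,\cD^{\rm un}_N
=\frac{A}{f(0)}\int_0^\pi\frac{d\vartheta}{\pi}\int_{-\infty}^\infty\frac{dy}{2\pi}\,
\frac{4af(0)\sin^2\vartheta}{4a\sin^2\vartheta+f(0)y^2}
=\frac{2A}{\pi}\sqrt{\frac{a}{f(0)}} .
\end{equation}
This is (\ref{un}).

\end{document}
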